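\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\vM}{\vec{\mathscr{M}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}

\title{Degree corrected stochastic block model:\\
a short proof of the excursion representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

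\begin{document}
\maketitle

\begin{abstract}
Clancy, Konarovskyi and Limic (2024) encoded the connected components of the
degree-corrected stochastic block model by the first hitting times of a random
field. Under a proportionality assumption they also found a curve along which
this encoding becomes an excursion representation.

We give short, self-contained proofs of their three main theorems. The encoding
follows from a factorization and an induction, with no exploration algorithm and
no stopping times. The curve exists because, below a first hitting time, some
coordinate can always be advanced without crossing the level. This observation
replaces the calculus of smooth compositions in the original proof. It also shows
that the proportionality assumption is unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about a random network come down to the sizes of its connected
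components. The threshold at which a giant component emerges is known for a broad
class of inhomogeneous models \cite{BJR}. Finer information is often obtained by
the method of Aldous \cite{Aldous}: one builds a real-valued walk whose excursion
lengths are the component sizes, and then studies the walk. The method is best
suited to \emph{rank-one} graphs, where the intensity of an edge factorizes over
its two ends \cite{AL,Limic}.

Graphs with communities are usually not of this kind. A standard example is the
\emph{degree-corrected stochastic block model} (DCSBM) of Karrer and Newman
\cite{KN}. Clancy, Konarovskyi and Limic \cite{CKL} obtained an excursion
representation for it in two steps. They first showed that the component weights
are encoded by the jumps of the first hitting times of a random field, which has
one time coordinate per block. For this they coupled two exploration algorithms,
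using a multi-parameter strong Markov property. They then constructed a monotone
curve along which these hitting times become ordinary passage times. This step
requires a proportionality assumption on the field, and a theory of ``smooth
composition'' of monotone functions developed for the purpose.

The goal of this paper is to prove the same results by simpler means. We use one
property of the hitting time: it is the \emph{least} solution of a system of
inequalities. For the first step, we describe both the field and the graph by
least stable sets of vertices, and note that the laws of these sets obey the same
recursion. For the second, minimality implies that a curve which stays above a
level can be prolonged until it reaches the hitting time of that level. The latter
argument applies to every field, so the excursion representation extends to block
matrices with no special structure.

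\section{Model and Results}

Inequalities between vectors are coordinate-wise, $[m]=\{1,\dots,m\}$, and
$\vec e_1,\dots,\vec e_m$ is the standard basis of $\R^m$. For a c\`adl\`ag
function we put $f(0-)=f(0)$. We write $\Exp(c)$ for the exponential law of rate
$c$; an $\Exp(0)$ variable equals $+\infty$.

\subsection{The graph}

Let $V$ be a finite set. Each $v\in V$ has a type $i_v\in[m]$ and a weight
$w_v>0$, and $\bW$ stands for these data. Let $Q$ be a symmetric $m\times m$
matrix with non-negative entries and positive diagonal. In the DCSBM
$\G=\G(\bW,Q)$, distinct vertices $u,v$ are joined, independently over pairs, with
probability $1-e^{-c_{u,v}}$, where $c_{u,v}=Q_{i_u,i_v}w_uw_v$. We identify a
component with its vertex set, and define
\[
R_{i,j}=\frac{Q_{i,j}}{Q_{i,i}},\qquad
\vM(S)=\sum_{v\in S}w_v\vec e_{i_v}\quad (S\subset V).
\]

\subsection{First hitting times of fields}

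Let $x_{i,j}$, $i,j\in[m]$, be c\`adl\`ag functions on $\R_+$ that vanish at $0$
and have no negative jumps, with $x_{i,j}$ non-decreasing for $i\ne j$. They
define a \emph{field} $\bx=(x_1,\dots,x_m)$ on $\R_+^m$ through
\[
x_i(\vec t\,)=\sum_{j=1}^m x_{i,j}(t_j),\qquad
x_i(\vec t-)=\sum_{j=1}^m x_{i,j}(t_j-).
\]
Since there are no negative jumps, $\vec t\mapsto x_i(\vec t\,)$ is upper
semicontinuous, $\vec t\mapsto x_i(\vec t-)$ is lower semicontinuous, and
$\bx(\vec t\,)\ge\bx(\vec t-)$. Monotonicity off the diagonal gives
\begin{equation}\label{eq:mono}
\vec t\le\vec t\,',\ \ t_i=t_i'\quad\Longrightarrow\quad
x_i(\vec t\,)\le x_i(\vec t\,')\ \text{ and }\ x_i(\vec t-)\le x_i(\vec t\,'-).
\end{equation}

Fix $\vec\rho\in\R_+^m\setminus\{\vec0\}$. For $y\ge0$, the \emph{first hitting
time} $\bT(y)=(T_1(y),\dots,T_m(y))$ of Chaumont and Marolleau \cite{CM} is the
least $\vec t\in[0,\infty]^m$ satisfying
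\begin{equation}\label{eq:hit}
x_i(\vec t-)=-\rho_iy\qquad\text{whenever }t_i<\infty .
\end{equation}
Only the levels in $I=\{y\ge0:\bT(y)\in\R_+^m\}$ will matter. The facts below are
contained in \cite[Lemma 2.3]{CM}. We include a proof for completeness.

\begin{lemma}\label{lem:least}
Let $H_y=\{\vec t\in\R_+^m:\bx(\vec t-)\le-y\vec\rho\,\}$. Then $y\in I$ if and
only if $H_y\neq\emptyset$, and in this case $\bT(y)$ is the least element of
$H_y$. Moreover, $\bT(0)=\vec0$, the set $I$ is an interval, and $\bT$ is
non-decreasing and left-continuous on $I$.
\end{lemma}

\begin{proof}
If $y\in I$ then $\bT(y)\in H_y$. Conversely, let $H_y\ne\emptyset$. This set is
closed, and by \eqref{eq:mono} it contains the coordinate-wise minimum of any two
of its points. So a point $\vec t\in H_y$ of minimal $\ell^1$-norm is its least
element. If $x_i(\vec t-)<-\rho_iy$ for some $i$, then $t_i>0$, and a small
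decrease of $t_i$ keeps $\vec t$ in $H_y$, by \eqref{eq:mono} and the left
continuity of $x_{i,i}(\cdot-)$. This is impossible, so $\vec t$ solves
\eqref{eq:hit}. Thus $\bT(y)\le\vec t$, whence $\bT(y)\in H_y$ and
$\bT(y)=\vec t$.

As $\vec0\in H_0$ and $H_y$ decreases with $y$, only left continuity remains. For
$0<y\in I$ we have $\bT(y-)\le\bT(y)$, and $\bT(y-)\in H_y$ by lower
semicontinuity.
\end{proof}

\subsection{Random field encoding}

Let $\tau_v\sim\Exp(Q_{i_v,i_v}w_v)$, $v\in V$, be independent \emph{clocks}. The
random field $\bbX=(X_1,\dots,X_m)$ of \cite{CKL} is given by
\begin{equation}\label{eq:X}
X_{i,j}(t)=-t\,1_{[i=j]}+R_{i,j}\sum_{v:\,i_v=j}w_v1_{[\tau_v\le t]}.
\end{equation}
Let $\vec\Delta(1),\vec\Delta(2),\dots$ be the successive jumps $\bT(y+)-\bT(y)$
of its first hitting times.

Put $a_v=\rho_{i_v}Q_{i_v,i_v}w_v$. The \emph{scaled mass} of a component $\cC$ is
$\sS(\cC)=\sum_{v\in\cC}a_v$. List the components of positive scaled mass as
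$\cC^*(1),\cC^*(2),\dots$, in an order which is size-biased by $\sS$. Our first
statement is \cite[Theorem 2.6 and Corollary 4.13]{CKL}.

\begin{theorem}\label{thm:encoding}
Let $\vec\rho\in\R_+^m\setminus\{\vec0\}$. Given $\G$, attach independent
variables $E_\cC\sim\Exp(\sS(\cC))$ to its components. The first hitting times of
$\bbX$ are finite, and
\begin{equation}\label{eq:process}
\big(\bT(y);\,y\ge0\big)\overset{d}{=}
\Big(y\vec\rho+\sum_{\cC:\,E_\cC<y}R\vM(\cC);\,y\ge0\Big).
\end{equation}
In particular,
$\big(\vec\Delta(p);\,p\ge1\big)\overset{d}{=}\big(R\vM(\cC^*(p));\,p\ge1\big)$.
\end{theorem}

\subsection{From fields to processes}

The second theorem is deterministic. As in \cite{CKL}, the left limit in (3) is
that of the composed function.

\begin{theorem}\label{thm:curve}
Let $\bx$ be any field and let $\vec\rho\in(0,\infty)^m$. There is a Lipschitz
curve $\vec\gamma:\R_+\to\R_+^m$ with non-decreasing coordinates such that
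\begin{enumerate}
\item[(1)] $\|\vec\gamma(s)\|_1=s$ for all $s\ge0$;
\item[(2)] $\vec\gamma(\|\bT(y)\|_1)=\bT(y)$ for all $y\in I$;
\item[(3)] $\inf\{s\ge0:(x_i\circ\vec\gamma)(s-)=-\rho_iy\}=\|\bT(y)\|_1$ for all
$y\in I$ and $i\in[m]$.
\end{enumerate}
\end{theorem}

For a c\`adl\`ag $f:\R_+\to\R$ write $\underline f(s)=\inf_{[0,s]}f$. An
\emph{excursion interval} of $f$ is a maximal interval $(l,r)$ such that
$\underline f(l)=\underline f(r)$ and $f(s-)>\underline f(r)$ for all $s\in(l,r)$.
The third theorem is the excursion representation.

\begin{theorem}\label{thm:excursion}
Let $\vec\rho\in(0,\infty)^m$. There is a random curve $\vec\gamma$ which almost
surely satisfies the conclusions of Theorem \ref{thm:curve} for $\bbX$, and for
which the following holds. Let $\vec\lambda\in\R_+^m$ be such that all entries of
$R^{\top}\vec\lambda$ are positive, and let $((l_p,r_p);p\ge1)$ be the successive
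excursion intervals of
\[
f=\sum_{i=1}^m\lambda_i\,X_i\circ\vec\gamma .
\]
\begin{enumerate}
\item[(a)] The lengths $r_p-l_p$, ranked in decreasing order, have the law of the
ranked numbers $\|R\vM(\cC)\|_1$, where $\cC$ runs over the components of $\G$.
\item[(b)] $\big(\vec\gamma(r_p)-\vec\gamma(l_p);\,p\ge1\big)\overset{d}{=}
\big(R\vM(\cC^*(p));\,p\ge1\big)$.
\end{enumerate}
In particular, one may take $f=X_i\circ\vec\gamma=\sum_jX_{i,j}\circ\gamma_j$ if
the $i$th row of $Q$ has no zeros, and $f=\sum_iX_i\circ\vec\gamma$ for every $Q$.
\end{theorem}

\subsection{Comments on the hypotheses}

Theorem \ref{thm:curve} is stated in \cite[Theorem 2.8]{CKL} under three further
assumptions: each $x_{i,i}$ takes negative values arbitrarily close to $0$, each
$x_{i,i}$ is unbounded below, and
\begin{equation}\label{eq:prop}
x_{i,l}/\rho_i=x_{j,l}/\rho_j\qquad\text{for all }l\text{ and all }i,j\ne l .
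\end{equation}
We use none of them.

In \cite[Theorem 2.9]{CKL}, conclusions (a) and (b) are given for
$f=X_i\circ\vec\gamma$, provided that $R_{i,j}=\rho_i\nu_j$ for all $i\neq j$ and
some $\vec\nu\in(0,\infty)^m$. This makes every entry of $Q$ positive, so that
result is a special case of Theorem \ref{thm:excursion}. For $m\ge4$ the condition
imposes relations such as $Q_{1,2}Q_{3,4}=Q_{1,3}Q_{2,4}$, and hence fails for a
generic $Q$.

Some hypothesis on $\vec\lambda$ is needed. If there are two types, with one vertex
each, and $Q$ is diagonal, then $\G$ has two components while
$X_1\circ\vec\gamma$ has at most one excursion.

\section{Discussion}

\subsection{Past and related work}

The closest work is \cite{CKL}. The field $\bbX$, Theorem \ref{thm:encoding}, and
the idea of a curve with properties (1)--(3) all come from there. That paper builds
on the rank-one walk of Limic \cite{Limic} and on the hitting times of
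\cite{CL,CM}. Clancy later applied the encoding to critical rank-two graphs
\cite{Clancy1} and to fluctuations of the giant \cite{Clancy2}, quoting it from
\cite{CKL}. We are not aware of another proof of the three theorems, or of a
version of Theorem \ref{thm:curve} without \eqref{eq:prop}.

Our proof of Theorem \ref{thm:encoding} combines two classical ideas. The first is
to read exponential variables as resistances to infection, as in Sellke's
construction of an epidemic \cite{Sellke}; compare the equivalence of threshold and
cascade models in \cite{KKT}. The second is to factor the probability that a
cluster equals $S$ into a term internal to $S$ and the probability that nothing
leaves $S$, and to recover the one remaining unknown by summation. This is
Gilbert's recursion for connectedness \cite{Gilbert}. It also underlies the
triangular equations for the final size of an epidemic \cite{Ball}, and R\'ath
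\cite{Rath} uses the same factorization for Erd\H{o}s--R\'enyi graphs and block
models. We apply it to several levels $y$ at once, and to the field as well as the
graph.

The least-element argument in Lemma \ref{lem:least} is familiar from the theory of
$Z$-functions \cite{Tamir}. The curve of Section \ref{sec:curve} is similar in
spirit to the connecting orbits of Dancer and Hess \cite{DH} and the monotone paths
of R\"uffer \cite{Ruffer}, which concern continuous order-preserving maps. No
result from those papers is used.

\subsection{Future work}

Under its additional assumptions, \cite{CKL} gives a formula for the curve,
intended for the study of scaling limits. Our curve is an explicit polygonal line
for the field $\bbX$, but for a general field it is obtained by compactness and need
not be unique. We do not address scaling limits. It would be interesting to know
when the polygonal lines converge in a critical window.

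Theorems \ref{thm:encoding}, \ref{thm:curve} and \ref{thm:excursion} are proved in
Sections \ref{sec:stable}, \ref{sec:curve} and \ref{sec:random}, respectively.

\section{Stable sets}\label{sec:stable}

\subsection{Two rules}

For $y\ge0$ and $S\subset V$ put
\[
\vec h(y,S)=y\vec\rho+R\vM(S).
\]
Let $\zeta_v\sim\Exp(a_v)$, $v\in V$, be \emph{marks}, independent of each other
and of $\G$.

\begin{definition}
A vertex $v\notin S$ \emph{resists} $(y,S)$
\begin{itemize}
\item under the \emph{field rule}, if $\tau_v\ge h_{i_v}(y,S)$;
\item under the \emph{graph rule}, if $\zeta_v\ge y$ and $v$ has no neighbor in $S$.
\end{itemize}
Under either rule, and for $S\subset U\subset V$, the set $S$ is \emph{$y$-stable
in $U$} if every vertex of $U\setminus S$ resists $(y,S)$.
\end{definition}

Since $Q_{i_v,i_v}w_v\,h_{i_v}(y,S)=ya_v+\sum_{u\in S}c_{u,v}$, both rules give
\begin{equation}\label{eq:stable}
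\p(S\text{ is $y$-stable in }U)
=\prod_{v\in U\setminus S}\exp\Big(-ya_v-\sum_{u\in S}c_{u,v}\Big).
\end{equation}

A vertex which resists $(y,S)$ also resists $(y',S')$ for $y'\le y$ and
$S'\subset S$. So an intersection of $y$-stable sets is $y$-stable. As $U$ itself
is stable, there is a least $y$-stable set in $U$. Call it $A^U(y)$ under the field
rule and $B^U(y)$ under the graph rule; we omit $U$ when $U=V$. These sets increase
with $y$. They are left-continuous step functions of $y$, because each of the
finitely many $S$ is stable for a closed set of levels.

\begin{proposition}\label{prop:law}
For every $U\subset V$, the processes $A^U$ and $B^U$ have the same law.
\end{proposition}

\begin{proof}
We show by induction on $k+|U|$ that
\begin{equation}\label{eq:fdd}
\p\big(A^U(y_j)=S_j,\ j\in[k]\big)=\p\big(B^U(y_j)=S_j,\ j\in[k]\big)
\end{equation}
for all $y_1<\dots<y_k$ and all $S_1\subset\dots\subset S_k\subset U$. There is
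nothing to prove if $k=0$. Let $k\ge1$ and write $S=S_k$.

Suppose that $S$ is $y_k$-stable in $U$, and let $y\le y_k$. Then
$A^U(y)\subset S$, and a subset of $S$ is $y$-stable in $U$ exactly when it is
$y$-stable in $S$. Hence $A^U(y)=A^S(y)$. It follows that
\[
\big\{A^U(y_j)=S_j,\ j\in[k]\big\}
=\big\{A^S(y_j)=S_j,\ j\in[k]\big\}\cap\big\{S\text{ is $y_k$-stable in }U\big\},
\]
and likewise for $B$. The two events on the right are independent. Indeed, the
first involves only clocks, marks and edges within $S$, and the second involves
none of these. If $S\ne U$, then \eqref{eq:fdd} follows from \eqref{eq:stable} and
the induction hypothesis for $(k,S)$.

It remains to treat $S_k=U$. Fix $S_1,\dots,S_{k-1}$ and sum each side of
\eqref{eq:fdd} over all choices of $S_k$. The two sums agree, by the induction
hypothesis for $(k-1,U)$. All terms with $S_k\ne U$ agree, and therefore so does
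the remaining one.
\end{proof}

\subsection{Stable sets and hitting times}

Let $V_<(\vec t\,)=\{v:\tau_v<t_{i_v}\}$ and
$V_\le(\vec t\,)=\{v:\tau_v\le t_{i_v}\}$. Definition \eqref{eq:X} says that
\begin{equation}\label{eq:Xh}
\bbX(\vec t-)+y\vec\rho=\vec h\big(y,V_<(\vec t\,)\big)-\vec t,\qquad
\bbX(\vec t\,)+y\vec\rho=\vec h\big(y,V_\le(\vec t\,)\big)-\vec t .
\end{equation}

\begin{lemma}\label{lem:TA}
For the field $\bbX$ and all $y\ge0$, we have $\bT(y)=\vec h(y,A(y))$ and
$A(y)=V_<(\bT(y))$.
\end{lemma}

\begin{proof}
By \eqref{eq:Xh}, $\vec t\in H_y$ means $\vec h(y,V_<(\vec t\,))\le\vec t$.
Stability of $S$ means $V_<(\vec h(y,S))\subset S$. The maps $\vec h(y,\cdot)$ and
$V_<$ are monotone, so the first sends $y$-stable sets into $H_y$, and the second
sends $H_y$ into the $y$-stable sets. Thus $\vec h(y,A(y))\in H_y$, and every
$\vec t\in H_y$ satisfies
\[
\vec t\ge\vec h\big(y,V_<(\vec t\,)\big)\ge\vec h(y,A(y)).
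\]
Lemma \ref{lem:least} gives the first identity. The set $V_<(\bT(y))$ is then
$y$-stable and contained in $A(y)$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:encoding}}

Under the graph rule, the $y$-stable sets in $V$ are the unions of components that
contain every $v$ with $\zeta_v<y$. So $B(y)$ is the union of the components with
$E_\cC:=\min_{v\in\cC}\zeta_v<y$. Given $\G$, the $E_\cC$ are independent and
exponential with rates $\sS(\cC)$. Now \eqref{eq:process} follows from Lemma
\ref{lem:TA} and Proposition \ref{prop:law}. The finite $E_\cC$ are almost surely
distinct, and sorting them puts the components of positive scaled mass in
size-biased order. Since $R\vM(\cC)\neq\vec0$ for every $\cC$, the last assertion
follows by reading off the jumps in \eqref{eq:process}. \qed

\section{Excursion representation: deterministic fields}\label{sec:curve}

\subsection{Notation}

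In this section $\bx$ is any field and $\vec\rho\in(0,\infty)^m$. For $y\in I$ put
\[
\sigma(y)=\|\bT(y)\|_1,\qquad
K_y=\big\{\vec t\in\R_+^m:\ \vec t\le\bT(y),\ \bx(\vec t\,)\ge-y\vec\rho\,\big\}.
\]
The sets $K_y$ contain $\vec0$ and increase with $y$. They are compact, by upper
semicontinuity.

Let $\Gamma$ be the set of curves $\vec\gamma:\R_+\to\R_+^m$ with non-decreasing
coordinates and $\|\vec\gamma(s)\|_1=s$ for all $s$. Such curves satisfy
$\|\vec\gamma(s)-\vec\gamma(s')\|_1=|s-s'|$. By the Arzel\`a--Ascoli theorem,
$\Gamma$ is compact for locally uniform convergence.

\begin{definition}
For $y\in I$ let
$\Gamma_y=\{\vec\gamma\in\Gamma:\vec\gamma(s)\in K_y\text{ for all }s\le\sigma(y)\}$.
A curve is \emph{admissible} if it belongs to $\Gamma_y$ for every $y\in I$.
\end{definition}

\subsection{Existence of an admissible curve}

The key observation is that $\bT(y)$ is the only dead end in $K_y$.

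\begin{lemma}\label{lem:move}
Let $y\in I$ and $\vec t\in K_y\setminus\{\bT(y)\}$. There are $i\in[m]$ and
$\eps>0$ such that $\vec t+\delta\vec e_i\in K_y$ for all $\delta\in[0,\eps]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:least}, $\vec t\notin H_y$. So for some $i$,
\[
x_i(\vec t\,)\ge x_i(\vec t-)>-\rho_iy=x_i(\bT(y)-).
\]
In view of \eqref{eq:mono}, this forces $t_i<T_i(y)$. As $x_{i,i}$ is
right-continuous, the inequalities $t_i<T_i(y)$ and $x_i(\vec t\,)>-\rho_iy$
survive a small increase of $t_i$. Such an increase does not lower $x_j(\vec t\,)$
for $j\ne i$.
\end{proof}

\begin{proposition}\label{prop:exists}
An admissible curve exists.
\end{proposition}

\begin{proof}
The sets $\Gamma_y$ are closed in the compact space $\Gamma$. It is therefore
enough to show that $\Gamma_{y_0}\cap\dots\cap\Gamma_{y_k}\ne\emptyset$ for
$0=y_0<\dots<y_k$ in $I$. We use induction on $k$, starting from $\Gamma_0=\Gamma$.

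Suppose that $\Gamma'=\Gamma_{y_0}\cap\dots\cap\Gamma_{y_{k-1}}$ is non-empty.
Consider the pairs
$(\vec\gamma,s)\in\Gamma'\times[\sigma(y_{k-1}),\sigma(y_k)]$ such that
$\vec\gamma(\theta s)\in K_{y_k}$ for all $\theta\in[0,1]$. They form a compact
set, which is non-empty because $K_{y_{k-1}}\subset K_{y_k}$. Choose such a pair
with $s$ maximal.

If $s<\sigma(y_k)$, apply Lemma \ref{lem:move} at level $y_k$ to
$\vec t=\vec\gamma(s)$, and redefine $\vec\gamma(s+\delta)=\vec t+\delta\vec e_i$
for all $\delta\ge0$. The new curve lies in $\Gamma'$, as it is unchanged up to
time $\sigma(y_{k-1})$. It stays in $K_{y_k}$ beyond time $s$, contradicting
maximality. Hence $s=\sigma(y_k)$ and $\vec\gamma\in\Gamma'\cap\Gamma_{y_k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

The theorem follows from Proposition \ref{prop:exists} and the next lemma.

\begin{lemma}\label{lem:admissible}
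Every admissible curve satisfies (1)--(3), and
$(\bx\circ\vec\gamma)(\sigma(y)-)=-y\vec\rho$ for all $y\in I$.
\end{lemma}

\begin{proof}
Property (1) holds by definition. The vectors $\vec\gamma(\sigma(y))\le\bT(y)$ have
the same $\ell^1$-norm, which gives (2). The remaining claims are trivial for
$y=0$, so let $0<y\in I$.

For $y'<y$ we have $x_i(\bT(y')-)=-\rho_iy'>-\rho_iy=x_i(\bT(y)-)$. By
\eqref{eq:mono}, $T_i(y')<T_i(y)$ for every $i$. Now let $s<\sigma(y)$. By left
continuity, $s\le\sigma(y')$ for some $y'<y$. Since $\vec\gamma\in\Gamma_{y'}$, for
every $i$ we get
\[
\gamma_i(s)\le T_i(y')<T_i(y),\qquad
(x_i\circ\vec\gamma)(s-)\ge-\rho_iy'>-\rho_iy .
\]
By the first bound, each $\gamma_i(s)$ tends to $T_i(y)$ strictly from below as
$s\uparrow\sigma(y)$. Therefore
$(\bx\circ\vec\gamma)(\sigma(y)-)=\bx(\bT(y)-)=-y\vec\rho$. By the second bound, no
coordinate reaches its level earlier. This proves (3).
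\end{proof}

\section{Excursion representation: the random field}\label{sec:random}

Along an admissible curve, a coordinate of the field may still touch its past
infimum between the times $\sigma(y)$ and $\sigma(y+)$. For $\bbX$ we avoid this by
an explicit choice of the curve, which does not use Proposition \ref{prop:exists}.
Throughout, $\vec\rho\in(0,\infty)^m$.

\subsection{A polygonal curve}

By Lemma \ref{lem:TA}, $\bT$ has finitely many jumps and moves with velocity
$\vec\rho$ between them. Fix a jump time $Y$. We cross the jump one generation at a
time, setting
\[
S_0=A(Y),\qquad \vec t^{\,n}=\vec h(Y,S_n),\qquad S_{n+1}=V_\le(\vec t^{\,n}).
\]
Lemma \ref{lem:TA} gives $\vec t^{\,0}=\bT(Y)$ and
$S_0=V_<(\vec t^{\,0})\subset S_1$. So both sequences are non-decreasing. Let $N$
be the first index with $S_{N+1}=S_N$.

We claim that $S_N=A(Y+)$. If $y>Y$ and $S_n\subset A(y)$, then $t_i^n<T_i(y)$ for
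all $i$, so $S_{n+1}\subset V_<(\bT(y))=A(y)$. By induction, $S_N\subset A(Y+)$.
Conversely, every $v\notin S_N$ has $\tau_v>h_{i_v}(Y,S_N)$, so $S_N$ is $y$-stable
for $y$ slightly larger than $Y$. This proves the claim. In particular,
$\vec t^{\,N}=\bT(Y+)$ and $N\ge1$.

Let $\vec\gamma\in\Gamma$ be the curve that follows $\bT$ between its jumps and
crosses each jump along the polygonal line $\vec t^{\,0},\dots,\vec t^{\,N}$. It is
a measurable function of the clocks. If $n<N$ and $\vec t$ lies on the segment from
$\vec t^{\,n}$ to $\vec t^{\,n+1}$, then $V_\le(\vec t\,)\supset S_{n+1}$, and
\eqref{eq:Xh} yields
\begin{equation}\label{eq:segment}
\bbX(\vec t\,)+Y\vec\rho\ \ge\ \vec t^{\,n+1}-\vec t\ \ge\ \vec0 .
\end{equation}
So the polygonal line lies in $K_y$ for every $y>Y$. Also
$\bT(y')\in K_{y'}\subset K_y$ for $y'\le y$. Hence $\vec\gamma$ is admissible, and
it satisfies (1)--(3) by Lemma \ref{lem:admissible}.

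\subsection{Proof of Theorem \ref{thm:excursion}}

We first exclude ties. Almost surely,
\begin{equation}\label{eq:ties}
\text{for each $y$, at most one vertex $v$ has }
\tau_v\in\{h_{i_v}(y,S):S\subset V\}.
\end{equation}
Indeed, fix $u\ne v$ and $S,S'\subset V$. The solutions $y$ of
$\tau_u=h_{i_u}(y,S)$ and of $\tau_v=h_{i_v}(y,S')$ are non-constant affine
functions of the independent clocks $\tau_u$ and $\tau_v$, so they differ almost
surely.

Put $b=\langle\vec\lambda,\vec\rho\,\rangle>0$. Admissibility and Lemma
\ref{lem:admissible} give $\underline f(\sigma(y))=-by$ for all $y\ge0$. As
$\underline f$ is monotone, it equals $-by$ on all of $[\sigma(y),\sigma(y+)]$.
These sets partition $\R_+$, and they are single points unless $y$ is a jump time.
So every excursion interval of $f$ is contained in $(\sigma(Y),\sigma(Y+))$ for
some jump time $Y$.

Next we check that $f(s-)>-bY$ for each $s\in(\sigma(Y),\sigma(Y+))$. There is an
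$n<N$ such that $\vec\gamma(s)$ lies on the segment from $\vec t^{\,n}$ to
$\vec t^{\,n+1}$ and differs from $\vec t^{\,n+1}$. Then
$\vec t^{\,n+1}-\vec\gamma(s)$ is a positive multiple of
$R\vM(S_{n+1}\setminus S_n)$. By the hypothesis on $\vec\lambda$, it suffices to
show that
\begin{equation}\label{eq:strict}
f(s-)+bY\ \ge\ \langle\vec\lambda,\vec t^{\,n+1}-\vec\gamma(s)\rangle .
\end{equation}
If $\vec\gamma(s)$ is interior to the segment, take left limits in
\eqref{eq:segment}. Otherwise $\vec\gamma(s)=\vec t^{\,n}$ with $n\ge1$. Pick
$v\in S_1\setminus S_0$. Then $\tau_v=t^0_{i_v}$ and
$t^n_{i_v}\ge t^0_{i_v}+w_v>\tau_v$. By \eqref{eq:ties} with $y=Y$, we also have
$\tau_u\ne t^n_{i_u}$ for all $u\ne v$. Thus $\bbX$ is continuous at
$\vec t^{\,n}$, so $f(s-)=f(s)$, and \eqref{eq:strict} again follows from
\eqref{eq:segment}.

The excursion intervals of $f$ are therefore exactly the intervals
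$(\sigma(Y),\sigma(Y+))$. Consequently, almost surely and for all $p$,
\[
\vec\gamma(r_p)-\vec\gamma(l_p)=\vec\Delta(p),\qquad
r_p-l_p=\|\vec\Delta(p)\|_1 .
\]
Theorem \ref{thm:encoding} now gives (b). It also gives (a), because every
component has positive scaled mass when $\vec\rho\in(0,\infty)^m$. \qed

\end{document}
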